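\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\KM}{\mathbb{K}}\newcommand{\OM}{\mathbb{O}}
\newcommand{\FM}{\mathbb{F}}\newcommand{\EM}{\mathbb{E}}
\newcommand{\ZM}{\mathbb{Z}}\newcommand{\PM}{\mathbb{P}}
\newcommand{\HC}{\mathcal{H}}\newcommand{\LC}{\mathcal{L}}
\newcommand{\NC}{\mathcal{N}}\newcommand{\OC}{\mathcal{O}}
\newcommand{\TC}{\mathcal{T}}\newcommand{\SG}{\mathfrak{S}}
\newcommand{\gG}{\mathfrak{g}}\newcommand{\bG}{\mathfrak{b}}
\newcommand{\nG}{\mathfrak{n}}\newcommand{\tG}{\mathfrak{t}}
\newcommand{\p}{{}^p\!}\newcommand{\pp}{{}^{p_+}\!}
\newcommand{\reg}{\mathrm{reg}}\newcommand{\subreg}{\mathrm{subreg}}
\newcommand{\mini}{\mathrm{min}}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
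\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Decomposition numbers from lines and conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Juteau's theorems on the perverse extensions
and decomposition numbers attached to the subregular and minimal
nilpotent orbits of a simple Lie algebra. Each reduces to one
intersection matrix. The first is read off the divisors of the simple
roots in the Springer resolution. The second records whether two
Schubert varieties meet in a conic, in a line, or not at all.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a direct route to the two main results of
\cite{Ju}. The reduction modulo $\ell$ of an integral intersection
cohomology complex need not be simple, and the multiplicities of its
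composition factors are called decomposition numbers. On the nilpotent
cone they include the decomposition numbers of the Weyl group
\cite{JuSpr}. Juteau determined them at both ends of the closure
order. For the regular and subregular orbits they are given by the
group $P/Q$ of the unfolded Dynkin diagram, with its symmetries. For
the minimal and zero orbits they are given by the group
$P^\vee/Q^\vee$ of the subdiagram of long simple roots.

The proofs in \cite{Ju} have three substantial ingredients. The first
is a general study of torsion theories, recollement and modular
reduction. The second is the theorem of Brieskorn and Slodowy
\cite{Slo}, in its equivariant form. The third is the integral
cohomology of the minimal orbit, obtained in \cite{JuMin} by
translating the Bruhat order into an order on long roots and applying
the Pieri--Chevalley formula. The later account \cite{JuSpr} refers
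back to these proofs. Direct calculations are given in \cite{JMW1} for
type $A$, and for the minimal orbit in type $C$. The minimal case can
also be related to Weyl modules, at the price of the geometric Satake
equivalence \cite{JuGr}.

We use none of these results. Besides the formalism of \cite{BBD} and
basic intersection theory \cite{Ful}, we need only the Bruhat
decomposition and the standard facts on nilpotent orbits listed in
Subsection~\ref{ss:subreg}. The statements we obtain are those of
\cite{Ju}, including the ones over the ring of integers, except that
the bound $p>4h-2$ imposed there on the characteristic in the
subregular case is replaced by ``$p$ very good''.

Here is the plan, with the sources of the ideas. In
Section~\ref{s:perv} we observe that, for two strata, all the perverse
extensions are ordinary truncations of one complex, so that the
universal coefficient sequence suffices to compare them.
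Section~\ref{s:form} computes the three relevant cohomology sheaves
from the intersection form of a resolution. This step is well known:
it goes back to Mumford \cite{Mum} for surfaces, and such forms are
used systematically in \cite{dCM,JMW2}.

Section~\ref{s:simple} treats rational double points and the
subregular orbit. The shape of the subregular Springer fibre is a
theorem of Tits and Steinberg \cite[\S 3.10]{St}. The
self-intersections of its components, first computed by Esnault, and
the action of the centralizer are also classical; see \cite{Slo}, and
\cite{Hin,SB} for later approaches to Brieskorn's theorem. We derive
all that we need from the single identity \eqref{eq:key}. It rests on
the familiar view of roots as line bundles and coroots as curves on
the flag variety (see for instance \cite[\S 2]{GSB}).

Section~\ref{s:min} treats the minimal orbit. The resolution and the
resulting matrix are those of \cite{JuMin}; see also \cite{CP} for
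Schubert calculus in terms of long roots. Intersecting opposite
Schubert varieties along a curve is Chevalley's idea \cite{Che}. The
simplification is that, in the middle dimension, the intersection lies
in an explicit linear space where it can be seen at once. The entries
$2$, $1$, $0$ of the matrix are the degrees of a conic, a line and the
empty set, and no Weyl group combinatorics is needed.

\section{Perverse sheaves on two strata}\label{s:perv}

\subsection{Setting}

Varieties are defined over an algebraically closed field $k$ of
characteristic $p\geqslant 0$, and $\ell\neq p$ is a prime. Let $\KM$
be a finite extension of $\mathbb{Q}_\ell$, with ring of integers
$\OM$, uniformizer $\varpi$ and residue field $\FM$. Let $\EM$ be any
of $\KM$, $\OM$, $\FM$. Functors are derived and Tate twists are
ignored. Cohomology has coefficients in $\OM$.

We write $\FM K$ for $\FM\otimes^L_\OM K$. This functor commutes with
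direct and inverse images. If ${}_\varpi(-)$ denotes the kernel of
$\varpi$, we have exact sequences
\begin{equation}\label{eq:uct}
0\to(\HC^mK)/\varpi\to\HC^m(\FM K)\to{}_\varpi(\HC^{m+1}K)\to0.
\end{equation}

Let $X$ be an irreducible variety of dimension $n$. Let $i:Z\to X$ be
a smooth connected closed subvariety of codimension $c\geqslant2$,
whose complement $j:U\to X$ is smooth. We suppose that the sheaves
\[
\LC^m=i^*\HC^m(j_*\OM)
\]
are local systems. This is automatic if $Z$ is a point, or an orbit of
an algebraic group acting on $X$.

We abbreviate $\p j_?(\EM[n])$ to $\p j_?\EM$, for
$?\in\{!,\,!*,\,*\}$. By \cite[1.4.23]{BBD}, these three extensions
are obtained by truncating $j_*\EM[n]$ along $Z$ in perverse degrees
at most $-2$, $-1$, $0$. Since $\HC^m(j_*\EM)$ is supported on $Z$ for
$m>0$, this means that
\begin{equation}\label{eq:trunc}
\begin{gathered}
\p j_!\EM=(\tau_{\leqslant c-2}\,j_*\EM)[n],\qquad
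\p j_{!*}\EM=(\tau_{\leqslant c-1}\,j_*\EM)[n],\\
\p j_*\EM=(\tau_{\leqslant c}\,j_*\EM)[n],
\end{gathered}
\end{equation}
with the ordinary truncation functors. Over $\OM$ there is also the
dual perversity $p_+$ \cite[\S 3.3]{BBD}. The same formulas hold for
it, provided that $\tau_{\leqslant m}$ is replaced by the truncation
which keeps, in addition, the torsion subsheaf of $\HC^{m+1}$.

\subsection{Modular reduction}

All our examples will satisfy the following condition.

\begin{assumption}\label{ass}
The sheaf $\LC^{c-1}$ is zero, $\TC:=\LC^c$ is torsion, and
$\LC^{c+1}$ is torsion-free.
\end{assumption}

For a local system $\LC$ on $Z$, let $I(\LC)$ be the perverse sheaf
$i_*\LC[n-c]$.

\begin{proposition}\label{prop:formal}
Under Assumption~\ref{ass}, the following hold.
\begin{enumerate}[(i)]
\item We have $\p j_!\KM\simeq\p j_{!*}\KM\simeq\p j_*\KM$.
\item There are canonical isomorphisms
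\[
M:=\p j_!\OM\simeq\pp j_!\OM\simeq\p j_{!*}\OM,\qquad
N:=\pp j_{!*}\OM\simeq\p j_*\OM\simeq\pp j_*\OM,
\]
and an exact sequence of $p$-perverse sheaves
$0\to M\to N\to I(\TC)\to0$.
\item There are canonical isomorphisms $\FM M\simeq\p j_!\FM$ and
$\FM N\simeq\p j_*\FM$, and exact sequences
\begin{gather*}
0\to I({}_\varpi\TC)\to\FM M\to\p j_{!*}\FM\to0,\\
0\to\p j_{!*}\FM\to\FM N\to I(\TC/\varpi)\to0.
\end{gather*}
\item For each irreducible $\FM$-local system $\rho$ on $Z$,
\[
[\FM M:I(\rho)]=[\FM N:I(\rho)]=[\TC/\varpi:\rho].
\]
Thus $\FM M$ is simple if and only if $\TC=0$, and then $M=N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $J=j_*\OM$. The isomorphisms in (i) and (ii) are immediate from
\eqref{eq:trunc}, with $M=(\tau_{\leqslant c-2}J)[n]$ and
$N=(\tau_{\leqslant c}J)[n]$. The cone of $M\to N$ is $I(\TC)$, and a
distinguished triangle of perverse sheaves is a short exact sequence.

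Let $m$ be $c-2$ or $c$, so that $\HC^{m+1}J$ is torsion-free. By
\eqref{eq:uct}, the complex $\FM\tau_{\leqslant m}J$ lies in degrees
$\leqslant m$, and $\FM\tau_{>m}J$ lies in degrees $>m$. Hence
$\FM\tau_{\leqslant m}J=\tau_{\leqslant m}\FM J$, which gives the
isomorphisms in (iii). By \eqref{eq:uct} again,
$\HC^{c-1}(\FM J)=i_*({}_\varpi\TC)$ and
$\HC^c(\FM J)=i_*(\TC/\varpi)$. So the two exact sequences are the
triangles relating consecutive truncations of $\FM J$.

Finally, ${}_\varpi\TC$ and $\TC/\varpi$ are the kernel and cokernel
of an endomorphism of an object of finite length. They have the same
composition factors, whence (iv).
\end{proof}

\section{Intersection forms}\label{s:form}

Suppose now that $Z$ is a point $x$. Let $\pi:\wt X\to X$ be a proper
morphism which is an isomorphism over $U$, with $\wt X$ smooth of pure
even dimension $c$. Put $E=\pi^{-1}(x)$. Duality identifies
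$H^m_E(\wt X)$ with the homology group $H_{2c-m}(E)$. The composite
\[
\iota:H_c(E)=H^c_E(\wt X)\to H^c(\wt X)\to H^c(E)
\]
is the intersection form: for subvarieties $V$, $V'$ of $E$ of
dimension $c/2$, the value of $\iota[V]$ on $[V']$ is the intersection
number $V\cdot V'$ in $\wt X$.

\begin{lemma}\label{lem:form}
Suppose that $H^*(E)$ is free and concentrated in even degrees, and
that $\iota$ has non-zero determinant. Then Assumption~\ref{ass}
holds, and the natural map $H^c(E)\to\LC^c$ identifies $\TC$ with the
cokernel of $\iota$.
\end{lemma}

\begin{proof}
By proper base change, the stalk at $x$ of the triangle
$i_*i^!\pi_*\OM\to\pi_*\OM\to j_*\OM$ gives the long exact sequence
\[
\cdots\to H_{2c-m}(E)\to H^m(E)\to\LC^m\to H_{2c-m-1}(E)\to\cdots.
\]
The homology of $E$ is free and even as well. So $\LC^{c-1}$ and
$\LC^c$ are the kernel and cokernel of $\iota$, and $\LC^{c+1}$ embeds
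in the free module $H_{c-2}(E)$.
\end{proof}

\section{Simple singularities}\label{s:simple}

\subsection{Surfaces}\label{ss:surf}

Let $\wh\Gamma$ be a connected simply-laced Dynkin diagram, with root
system $\wh\Phi$, weight lattice $P(\wh\Phi)$ and root lattice
$Q(\wh\Phi)$. In the setting of Section~\ref{s:form}, with $c=2$, we
say that $E$ \emph{has type $\wh\Gamma$} if its components are
projective lines whose intersection matrix is minus the Cartan matrix
of $\wh\Gamma$.

In that case $E$ is a tree of projective lines. So $H^1(E)=0$, and
$H^2(E)$ has a basis dual to the components. Identify this basis with
the fundamental weights. The image of $\iota$ is then spanned by the
simple roots. By Lemma~\ref{lem:form}, Assumption~\ref{ass} holds, and
$H^2(E)\to\TC$ is the quotient map
\begin{equation}\label{eq:PQ}
\OM\otimes_\ZM P(\wh\Phi)\longrightarrow
\OM\otimes_\ZM P(\wh\Phi)/Q(\wh\Phi).
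\end{equation}
An automorphism of $E$ acts on $H^2(E)$ through the permutation it
induces on the vertices of $\wh\Gamma$.

A rational double point of type $\wh\Gamma$ is a normal surface
singularity whose minimal resolution has an exceptional fibre of type
$\wh\Gamma$. Normality gives $\tau_{\leqslant0}\,j_*\EM=\EM_X$. We have
therefore proved the result of \cite[\S 4.3]{Ju}:

\begin{proposition}
Let $X$ be a surface whose only singularity is a rational double point
of type $\wh\Gamma$. The conclusions of Proposition~\ref{prop:formal}
hold, with $M=\OM_X[2]$ and
$\TC=\OM\otimes_\ZM P(\wh\Phi)/Q(\wh\Phi)$, and automorphisms of $X$
act on $\TC$ through their action on $\wh\Gamma$. In particular
$\p j_{!*}\KM=\KM_X[2]$, while $\p j_{!*}\FM=\FM_X[2]$ exactly when
$\ell$ is prime to $|P(\wh\Phi)/Q(\wh\Phi)|$.
\end{proposition}

\subsection{Unfolding}\label{ss:unfold}

From now on $G$ is a simple adjoint group, with a maximal torus $T$
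and opposite Borel subgroups $B$, $B^-$ containing it. Their Lie
algebras are $\gG$, $\tG$, $\bG$, $\bG^-$, and $\nG$ is the sum of the
positive root spaces. Let $\Phi$ be the root system, $\Delta$ the set
of simple roots and $\Gamma$ the Dynkin diagram. The sum of the
positive roots is denoted by
$\sigma=\sum_{\alpha\in\Delta}m_\alpha\alpha$. We have $m_\alpha>0$,
and $\pair{\sigma}{\beta}=2$ for all $\beta\in\Delta$.

Let $r\in\{1,2,3\}$ be the largest multiplicity of a bond of $\Gamma$.
If $r=1$, all roots are called long and we put $\wh\Gamma=\Gamma$.
Otherwise, $\wh\Gamma$ consists of one copy of the short part of
$\Gamma$ and $r$ copies of the long part, each attached by a simple
bond in place of the multiple one. Thus $B_m$, $C_m$, $F_4$, $G_2$
unfold to $A_{2m-1}$, $D_{m+1}$, $E_6$, $D_4$. Every vertex of
$\wh\Gamma$ has a \emph{type} in $\Delta$, and:
\begin{equation}\label{eq:tree}
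\begin{minipage}{0.8\textwidth}
a vertex of type $\beta$ has no neighbour of type $\beta$, and exactly
$-\pair{\alpha}{\beta}$ neighbours of each type $\alpha\neq\beta$.
\end{minipage}
\end{equation}
Any non-empty tree with property \eqref{eq:tree} is isomorphic to
$\wh\Gamma$: match two vertices of the same type, then their
neighbours, and so on outwards. The type-preserving automorphisms of
$\wh\Gamma$ form the group $A(\Gamma)=\SG_r$ of permutations of the
$r$ copies.

\subsection{The subregular orbit}\label{ss:subreg}

Assume that $p$ is zero or very good for $G$. Let $\NC\subset\gG$ be
the nilpotent cone. For $\alpha\in\Delta$, let
$\nG_\alpha\subset\nG$ be the hyperplane where the $\alpha$-coordinate
vanishes. It is stable under the minimal parabolic subgroup
$P_\alpha$. We use the following standard facts; for (a)--(c), see
\cite[\S\S 2, 4, 6, 8]{Jan}.
\begin{enumerate}[(a)]
\item The variety $\NC$ is normal. The Springer map
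$\pi:\wt\NC=G\times^B\nG\to\NC$ is proper, and it is an isomorphism
over the dense orbit $\OC_\reg$. Its fibres are therefore connected,
by Zariski's main theorem.
\item The non-regular elements of $\nG$ are those of
$\bigcup_\alpha\nG_\alpha$.
\item The complement of $\OC_\reg$ has a dense open orbit
$\OC_\subreg=Gx$, of codimension $2$ in $\NC$. Its tangent space at
$x$ is $[\gG,x]$.
\item The group $A=C_G(x)/C_G(x)^0$ is abstractly isomorphic to
$\SG_r$ (see \cite[\S 7.5]{Slo}, and \cite{McN} for the independence
of $p$).
\end{enumerate}
Fact (d) serves only to identify $A$ with $A(\Gamma)$. The action of
$A$ on $\wh\Gamma$, and the formula of Theorem~\ref{th:subreg} for
that action, are obtained without it.

Let $S$ be an open neighbourhood of $x$ in $x+\mathfrak v$, where
$\mathfrak v$ is any linear complement to $[\gG,x]$. The action map
$G\times S\to\gG$ is smooth at $(1,x)$, hence everywhere after
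shrinking $S$. Let $W\to\gG$ be an equivariant morphism with $W$ smooth
and irreducible, and put $W_S=W\times_\gG S$. By base change
$G\times W_S\to W$ is smooth, so the scheme $W_S$ is smooth of pure
dimension $\dim W-\dim\OC_\subreg$. We apply this three times.

Taking $W=\OC_\subreg$, we see that after shrinking $S$ again, $x$ is
the only non-regular point of $X=S\cap\NC$. Taking $W=\wt\NC$, we get
a smooth surface $\wt X=\pi^{-1}(X)$. Taking for $W$ the divisor
$D_\alpha=G\times^B\nG_\alpha$, we get a smooth curve
$E_\alpha=D_\alpha\cap\wt X$ on this surface.

By (b), the union of the $E_\alpha$ is $E=\pi^{-1}(x)$, so that
\[
E_\alpha=\{gB\in G/B\mid x\in g\,\nG_\alpha\}.
\]
This curve is a union of fibres of $G/B\to G/P_\alpha$. It is
therefore a finite disjoint union of projective lines, which we call
the lines of type $\alpha$.

Now $D_\alpha$ is the zero scheme of the tautological section of the
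pull-back to $\wt\NC$ of the line bundle $G\times^B(\nG/\nG_\alpha)$.
This is the bundle of weight $\alpha$, and it has degree
$-\pair{\alpha}{\beta}$ on the fibres of $G/B\to G/P_\beta$. Hence, on
the surface $\wt X$,
\begin{equation}\label{eq:key}
E_\alpha\cdot L=-\pair{\alpha}{\beta}
\qquad\text{for every line $L$ of type $\beta$.}
\end{equation}

\begin{lemma}\label{lem:dynkin}
The curve $E$ has type $\wh\Gamma$, and the action of $A$ on its
components defines an isomorphism $A\simeq A(\Gamma)$.
\end{lemma}

\begin{proof}
Lines of the same type are disjoint, so \eqref{eq:key} with
$\alpha=\beta$ gives $L\cdot L=-2$. Consider the graph whose vertices
are the lines, two distinct lines being joined by $L\cdot L'$ edges.
It is non-empty and connected by (a).

Suppose that it has a cycle, possibly a double edge, and let $F$ be
the sum of the lines in that cycle. Then $F\cdot L\geqslant0$ for every
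line $L$, so $F\cdot D\geqslant0$ for $D=\sum m_\alpha E_\alpha$. But
\eqref{eq:key} gives $D\cdot L=-2$ for every $L$, so $D\cdot F<0$.
Thus the graph is a tree. It satisfies \eqref{eq:tree} by
\eqref{eq:key}, so it is $\wh\Gamma$.

The part of $D_\alpha$ lying over $\OC_\subreg$ is open in $D_\alpha$,
hence irreducible. It is the homogeneous bundle over $\OC_\subreg$
with fibre $E_\alpha$, so $A$ permutes the lines of type $\alpha$
transitively. For $\alpha$ long, this says that $A\to A(\Gamma)=\SG_r$
has transitive image. A transitive action of $\SG_r$ on $r\leqslant3$
points is faithful, so the map is bijective by (d).
\end{proof}

An irreducible $\FM A$-module $\rho$ defines an equivariant local
system on $\OC_\subreg$. Let $d_\rho$ be the multiplicity of
$\mathrm{IC}(\OC_\subreg,\rho)$ in $\FM\,\mathrm{IC}(\OC_\reg,\OM)$,
where $\mathrm{IC}$ denotes the intermediate extension for $p$. This
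is the number $d^\NC_{(x_\reg,1),(x_\subreg,\rho)}$ of
\cite[\S 4.4]{Ju}.

\begin{theorem}[Juteau]\label{th:subreg}
For every irreducible $\FM A$-module $\rho$,
\[
d_\rho=[\FM\otimes_\ZM P(\wh\Phi)/Q(\wh\Phi):\rho].
\]
\end{theorem}

\begin{proof}
Restriction to an open subset is exact, and it commutes with
$\mathrm{IC}$ and with modular reduction. So we may work on
$U\cup Z$, where $U=\OC_\reg$ and $Z=\OC_\subreg$.

The action $G\times X\to\NC$ and the projection $G\times X\to X$ are
both smooth. They pull back $\wt\NC$ and $\wt X$ to the same
resolution, and $\OC_\reg$ and $X\setminus\{x\}$ to the same open
subset. By smooth base change, the stalk at $x$ of
$\pi_*\OM\to j_*\OM$ is the same on $\NC$ as on $X$. By
Lemma~\ref{lem:dynkin} and Subsection~\ref{ss:surf},
Assumption~\ref{ass} holds on $U\cup Z$, and $H^2(E)\to\TC_x$ is the
surjection \eqref{eq:PQ}.

This surjection is the stalk of a morphism of $G$-equivariant sheaves
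on $\NC$, so it commutes with $A$. Hence $\TC$ is the equivariant
local system defined by the $A$-module
$\OM\otimes_\ZM P(\wh\Phi)/Q(\wh\Phi)$. Now apply
Proposition~\ref{prop:formal}(iv).
\end{proof}

Notice that the slice was not required to be stable under any group.

\section{Minimal singularities}\label{s:min}

Fix Chevalley root vectors $e_\delta\in\gG_\delta$, let $U_\delta$ be
the root subgroups, and put $h_\delta=[e_\delta,e_{-\delta}]$. Let
$\OC_\mini$ be the orbit of the long root vectors, and $d$ its
dimension. For good $p$ this is the minimal non-zero nilpotent orbit,
but the argument needs no condition on $p$. We take $U=\OC_\mini$,
$Z=\{0\}$ and $X=U\cup Z$, so that $n=c=d$. The case
$(\Gamma,p)=(A_1,2)$ is set aside until the proof of
Theorem~\ref{th:min}.

\subsection{The projectivized orbit}

For a long root $\gamma$, put $y_\gamma=[e_\gamma]\in\PM(\gG)$. These
points lie in a single orbit $Y$, and $X$ is the cone over $Y$. The
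property of long roots that we need is
\begin{equation}\label{eq:long}
\pair{\delta}{\gamma}\in\{-1,0,1\}
\qquad\text{for all roots }\delta\neq\pm\gamma.
\end{equation}
It shows that $y_\gamma$ is fixed by the parabolic subgroup $R$ whose
roots are the $\delta$ with $\pair{\delta}{\gamma}\geqslant0$. If
$\pair{\delta}{\gamma}=-1$, then $\delta+\gamma$ is a root and
$\delta-\gamma$ is not, so $[e_\delta,e_\gamma]=\pm e_{\delta+\gamma}$.
Also $h_\gamma\neq0$, since it has the eigenvalue $2$ on $\gG$, and the
eigenvalue $1$ if $\Gamma\neq A_1$. So the differential of the orbit
map is injective on $\gG/\mathrm{Lie}\,R$. It follows that $Y\simeq G/R$
is smooth and projective of dimension $d-1$, that $T_yY=\gG\cdot y$
for all $y\in Y$, and that
\begin{equation}\label{eq:weights}
\text{the weights of $T$ on $T_{y_\gamma}Y$ are the roots $\delta$
with $\pair{\delta}{\gamma}<0$.}
\end{equation}

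By the Bruhat decomposition, the orbits $By_\gamma$ pave $Y$ by affine
spaces. Thus $H^*(Y)$ is free and even, and the closures of these
orbits give a basis of $H_*(Y)$. The same holds for $B^-$. Let
$\Delta'$ be the set of long simple roots and $\Phi'$ the root system
it generates. For $\alpha,\beta\in\Delta'$, put
\[
V_\alpha=\ov{By_{-\alpha}},\qquad V^\beta=\ov{B^-y_\beta}.
\]

\begin{lemma}\label{lem:basis}
The integer $d$ is even, and each of the families
$(V_\alpha)_{\alpha\in\Delta'}$ and $(V^\beta)_{\beta\in\Delta'}$ gives
a basis of $H_d(Y)$.
\end{lemma}

\begin{proof}
We apply to any long root $\gamma$ the count made in \cite{Wang} for
the highest root. Let $a$ and $b$ be the numbers of positive roots
$\delta$ with $\pair{\delta}{\gamma}<0$ and $\pair{\delta}{\gamma}>0$
respectively. Then $a=\dim By_\gamma$ and $a+b=d-1$. By
\eqref{eq:long}, the height of $\gamma^\vee$ satisfies
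\[
2\hgt\gamma^\vee=\pair{\sigma}{\gamma}=b-a\pm1,
\]
the sign being that of $\gamma$. Hence $a=d/2-\hgt\gamma^\vee$ if
$\gamma>0$, and $a=d/2-1-\hgt\gamma^\vee$ if $\gamma<0$. So $d$ is
even, and $a=d/2$ if and only if $-\gamma$ is simple. Exchanging $B$
and $B^-$ gives the second family.
\end{proof}

\begin{lemma}\label{lem:conic}
The intersection $V_\alpha\cap V^\beta$ is a conic if $\alpha=\beta$,
a line if $\alpha$ and $\beta$ are adjacent, and empty otherwise. It
is generically transverse in $Y$.
\end{lemma}

\begin{proof}
The space $\gG_{-\alpha}\oplus\bG$ is $B$-stable, and
$\gG_\beta\oplus\bG^-$ is $B^-$-stable. So every point of
$V_\alpha\cap V^\beta$ is spanned by a nilpotent element of
\[
\mathfrak m=\gG_{-\alpha}\oplus\tG\oplus\gG_\beta.
\]

If $\alpha=\beta$, then $\mathfrak m$ is the Lie algebra of a Levi
subgroup of semisimple rank one. Its nilpotent lines form one orbit
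of that subgroup, namely the conic
\[
\{[s^2e_{-\alpha}+st\,h_\alpha-t^2e_\alpha]\mid[s:t]\in\PM^1\}.
\]
Both $U_\alpha y_{-\alpha}$ and $U_{-\alpha}y_\alpha$ are dense in this
conic, so it is the intersection.

If $\alpha\neq\beta$, then $\mathfrak m$ lies in the Borel subalgebra
$s_\alpha(\bG)$, so its nilpotent elements have no component in $\tG$.
The intersection is then contained in the line $\Lambda$ through
$y_{-\alpha}$ and $y_\beta$. Suppose that $\alpha$ and $\beta$ are
adjacent, that is, $\delta=\alpha+\beta$ is a root. Then
\[
U_\delta\,e_{-\alpha}=e_{-\alpha}+k\,e_\beta,\qquad
U_{-\delta}\,e_\beta=e_\beta+k\,e_{-\alpha},
\]
so the intersection is $\Lambda$. Suppose that $\alpha+\beta$ is not a
root. It is the weight of the tangent space to $\Lambda$ at
$y_{-\alpha}$, so $\Lambda\not\subset Y$ by \eqref{eq:weights}. But
every component of $V_\alpha\cap V^\beta$ has dimension at least
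$d/2+d/2-(d-1)=1$. So the intersection is empty.

In both non-empty cases, a general point $y$ of the intersection lies
in the two open orbits $By_{-\alpha}$ and $B^-y_\beta$. These meet
transversally, because $\bG\cdot y+\bG^-\cdot y=\gG\cdot y=T_yY$.
\end{proof}

\subsection{Extensions and decomposition numbers}

Write $\Pi=P^\vee(\Phi')/Q^\vee(\Phi')$ for the quotient of the
coweight lattice of $\Phi'$ by its coroot lattice. It is the cokernel
of the Cartan matrix of $\Phi'$. We can now prove the theorem of
\cite[\S 5]{Ju}.

\begin{theorem}[Juteau]\label{th:min}
On $\ov{\OC}_\mini$, there are canonical isomorphisms
\begin{gather*}
M:=\p j_!\OM\simeq\pp j_!\OM\simeq\p j_{!*}\OM,\qquad
\FM M\simeq\p j_!\FM,\\
N:=\pp j_{!*}\OM\simeq\p j_*\OM\simeq\pp j_*\OM,\qquad
\FM N\simeq\p j_*\FM,
\end{gather*}
and exact sequences of perverse sheaves
\begin{gather*}
0\to M\to N\to i_*(\OM\otimes_\ZM\Pi)\to0,\\
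0\to i_*(\FM\otimes_\ZM\Pi)\to\FM M\to\p j_{!*}\FM\to0,\\
0\to\p j_{!*}\FM\to\FM N\to i_*(\FM\otimes_\ZM\Pi)\to0.
\end{gather*}
Consequently
\[
[\FM M:i_*\FM]=[\FM N:i_*\FM]=\dim_\FM\FM\otimes_\ZM\Pi.
\]
The perverse sheaf $\FM M$ is simple, and equal to $\FM N$, exactly
when $\ell$ is prime to $|\Pi|$.
\end{theorem}

\begin{proof}
For a finite $\OM$-module $\TC$ we have
${}_\varpi\TC\simeq\TC/\varpi$. So, by Proposition~\ref{prop:formal},
it is enough to check Assumption~\ref{ass} with
$\TC\simeq\OM\otimes_\ZM\Pi$.

Let $\wt X\to X$ be the blow-up of the vertex. It is the total space
of the line bundle $\OC_Y(-1)$, and the fibre over $0$ is the zero
section $Y$. By the self-intersection formula and
Lemma~\ref{lem:conic}, the intersection numbers in $\wt X$ are
\[
V_\alpha\cdot V^\beta
=\int_Yc_1(\OC_Y(-1))\,[V_\alpha]\,[V^\beta]
=-\deg(V_\alpha\cap V^\beta)
=-|\pair{\alpha}{\beta}|.
\]
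The diagram of $\Phi'$ is a tree, so we can choose signs
$\epsilon_\alpha$ which are opposite on adjacent vertices. By
Lemma~\ref{lem:basis}, the families $(-\epsilon_\alpha[V_\alpha])$ and
$(\epsilon_\beta[V^\beta])$ are bases of $H_d(Y)$. In these bases, the
matrix of the intersection form is the Cartan matrix of $\Phi'$. We
conclude by Lemma~\ref{lem:form}.

There remains the case $G=PGL_2$, $p=2$. Here $h_\alpha=0$, and $X$ is
the plane $\gG_\alpha\oplus\gG_{-\alpha}$. So $\LC^1=\LC^2=0$ and
$\LC^3=\OM$. This is what is required, because $\Pi=\ZM/2$ and
$\ell\neq2$.
\end{proof}

The systems which occur in Theorems~\ref{th:subreg} and~\ref{th:min}
are listed below. The resulting numerical tables are those of
\cite[\S\S 4, 5]{Ju}.
\[
\begin{array}{c|ccccc}
\Phi & \text{simply-laced} & B_m & C_m & F_4 & G_2\\
\hline
\rule{0pt}{2.8ex}\wh\Phi & \Phi & A_{2m-1} & D_{m+1} & E_6 & D_4\\
\Phi' & \Phi & A_{m-1} & A_1 & A_2 & A_1
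\end{array}
\]

\end{document}
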